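\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Leray equations with supercritical dissipation]{Regularity and optimal decay for the Leray equations with supercritical dissipation}
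\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30; 35B65; 35B40; 35C06; 76D05}

\begin{abstract}
We study the profiles of forward self-similar solutions to the three-dimensional Navier--Stokes equations with dissipation $(-\Delta)^\alpha$ and data $\sigma(x/|x|)|x|^{1-2\alpha}$. For large data, profiles were known to exist for $\alpha>\frac58$, and to be smooth with optimal decay for $\alpha\ge\frac56$. For every $\alpha\in(\frac12,1)$ and every bounded $\sigma$ we construct a profile satisfying the local energy inequality. Each such profile is smooth outside a compact set, which is empty for $\alpha\ge\frac56$ and has zero $(5-6\alpha)$-dimensional Hausdorff measure otherwise. For Lipschitz $\sigma$ the optimal decay holds in the whole range of $\alpha$. Moreover, the profile is smooth everywhere if $(5-6\alpha)(1+\|\sigma\|_{C^{0,1}})$ is at most an absolute constant. Thus, for data of any prescribed size, global regularity persists on an interval of supercritical exponents.
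\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the generalized Leray system in $\RR^3$,
\begin{equation}\label{leray}
\cL U+U\cdot\nabla U+\nabla P=0,\qquad \Div U=0,\qquad
\cL:=(-\Delta)^\alpha-\frac{2\alpha-1}{2\alpha}-\frac1{2\alpha}\,x\cdot\nabla ,
\end{equation}
for $\frac12<\alpha<1$. It comes from the Cauchy problem for the fractional Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+(-\Delta)^\alpha u+\nabla\pi=0,\qquad\Div u=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
These equations are invariant under $u\mapsto\lambda^{2\alpha-1}u(\lambda x,\lambda^{2\alpha}t)$. A forward solution fixed by this scaling has the form
\begin{equation}\label{ansatz}
u(x,t)=t^{\frac1{2\alpha}-1}U\big(t^{-\frac1{2\alpha}}x\big),
\end{equation}
where the profile $U$ solves \eqref{leray}, and its datum is homogeneous. We assume throughout that
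\begin{equation}\label{data}
u_0(x)=\frac{\sigma(x/|x|)}{|x|^{2\alpha-1}},\qquad\sigma\in L^\infty(\Sph),\qquad\Div u_0=0\ \text{ in }\mathscr D'(\RR^3),
\end{equation}
and we write $U_0=e^{-(-\Delta)^\alpha}u_0$. The datum decays at infinity exactly when $\alpha>\frac12$.

For $\alpha=1$, large self-similar solutions were found by Jia and \v Sver\'ak \cite{JS}. Constructions in the energy space are due to Korobkov and Tsai \cite{KT} and to Bradshaw and Tsai \cite{BT}. The fractional problem was studied by Lai, Miao and Zheng \cite{LMZ19,LMZ21}, and the exponent $\alpha=\frac56$ was reached by Miao and Zheng \cite{MZ}; see also Lai \cite{Lai}. The known results may be summarized as follows.

\begin{theorem}[\cite{LMZ19,MZ}]\label{known}
Let $\sigma\in C^{1}(\Sph)$. If $\frac58<\alpha\le1$, then \eqref{leray} has a weak solution with $U-U_0\in H^\alpha(\RR^3)$. If $\frac56\le\alpha\le1$, this solution is smooth and $|U-U_0|(x)\le C\la x\ra^{1-4\alpha}$.
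\end{theorem}

\begin{remark}
Both thresholds come from the energy method. The force $U_0\cdot\nabla U_0$ has size $|x|^{1-4\alpha}$, which is square integrable at infinity only for $\alpha>\frac58$. The quantity $\|\lambda^{2\alpha-1}U(\lambda\,\cdot)\|^2_{\dot H^\alpha}$ is proportional to $\lambda^{-\delta}$, where
\[
\delta:=5-6\alpha ,
\]
so the energy is supercritical for $\alpha<\frac56$.
\end{remark}

Recent progress concerns other dimensions. In the plane, Hou and Song \cite{HS} proved existence for $\alpha>\frac12$, and smoothness and decay in the subcritical range $\alpha>\frac23$. Choi \cite{Choi} obtained smooth planar profiles for all $\alpha\in(\frac12,1)$ from the vorticity equation. For the ordinary Laplacian, dimension four is treated in \cite{LMZ26}. Dimensions $n\ge5$ are treated in \cite{LZZ} by a maximum principle for the head pressure, for which we know no fractional substitute. To our knowledge, in dimension three the thresholds of Theorem \ref{known} have not been lowered for general large data. Our aim is to pass both of them, and there are three difficulties.

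The first is the slow decay of the force. We replace $U_0$ by a smooth field $A$ which is small in $W^{1,\infty}$ and solves \eqref{leray} up to an error in $L^2$ (Proposition \ref{background}). Removing the core of the background to gain coercivity goes back to \cite{BT}. A background that solves the nonlinear equation up to a fast decaying error was used for $\alpha=1$ in \cite{LZZ}; our construction is a variant of that idea.

The second is the unbounded drift $x\cdot\nabla$. The partial regularity theory for \eqref{NS} requires $\alpha\ge\frac34$ \cite{TY15,RWW}. The theory for the steady equations \cite{TY16} covers $\alpha>\frac12$, but it contains no drift, and treating the drift as a perturbation fails as $|x|\to\infty$. In the spirit of Caffarelli, Kohn and Nirenberg \cite{CKN}, we test the local energy inequality with the heat kernel $G_\tau(\cdot-y)$. This gives a first-order differential inequality in $(y,\tau)$ whose characteristics absorb the drift. Integration along them bounds the solution outside a ball, for every $\alpha>\frac12$.

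The third is supercriticality. We attach to each point a scale-invariant maximal function $S(\rho)$ of $U$. A Hardy inequality and the local energy inequality show that $\inf_\rho S(\rho)$ is either zero or at least $c/\delta-1$. As a result, a singular point requires an energy of order $\delta^{-3}$, instead of order one. For Lipschitz data the energy grows essentially like $\|\sigma\|^3$, so singularities are excluded until $\|\sigma\|$ is of order $1/\delta$.

To state the results, put $\Lambda=(-\Delta)^{1/2}$ and
\[
\Gamma(g)(x)=\frac{c_\alpha}2\int\frac{|g(x)-g(z)|^2}{|x-z|^{3+2\alpha}}\dd z ,
\]
where $c_\alpha$ is the constant in the singular integral defining $\Lambda^{2\alpha}$. Then $g\cdot\Lambda^{2\alpha}g=\Gamma(g)+\frac12\Lambda^{2\alpha}|g|^2$ and $\int\Gamma(g)=\|\Lambda^\alpha g\|_2^2$. Hence, for smooth $g$, the integral $\int\varphi\,g\cdot\cL g$ equals
\[
\cQ(g;\varphi):=\int\Gamma(g)\varphi+\frac12\int|g|^2\Big(\Lambda^{2\alpha}\varphi+\frac{5-4\alpha}{2\alpha}\varphi+\frac1{2\alpha}x\cdot\nabla\varphi\Big).
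\]

\begin{definition}\label{def}
A field $U$ is a \emph{suitable profile} if $U-A\in H^\alpha(\RR^3)$, the pair consisting of $U$ and $P=\cR_i\cR_j(U_iU_j)$ solves \eqref{leray} in $\mathscr D'(\RR^3)$, and
\begin{equation}\label{LEI}
\cQ(U;\varphi)\le\int\Big(\frac12|U|^2+P\Big)U\cdot\nabla\varphi\qquad\text{for all }0\le\varphi\in\mathscr D(\RR^3).
\end{equation}
Its \emph{singular set} $\Sigma$ consists of the points near which $U$ is not essentially bounded.
\end{definition}

If $\sigma$ is Lipschitz and $\alpha>\frac58$, then $U-A\in H^\alpha$ is equivalent to $U-U_0\in H^\alpha$, by Proposition \ref{Adecay}. If $\alpha\ge\frac56$, then \eqref{LEI} is automatic, by Remark \ref{auto}. Our first result holds in the whole range of $\alpha$.

\begin{theorem}\label{main1}
Let $\alpha\in(\frac12,1)$ and let $u_0$ satisfy \eqref{data}. Then a suitable profile exists, and every suitable profile $U$ has the following properties.
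\begin{itemize}
\item[(i)] The set $\Sigma$ is compact and $U\in C^\infty(\RR^3\setminus\Sigma)$. If $\alpha\ge\frac56$, then $\Sigma=\emptyset$. If $\alpha<\frac56$, then $\mathcal H^{5-6\alpha}(\Sigma)=0$.
\item[(ii)] For each $k\ge0$, $\nabla^k(U-A)=O(|x|^{-4})$ as $|x|\to\infty$. In particular, two suitable profiles with the same datum differ by $O(|x|^{-4})$.
\item[(iii)] If $\sigma\in C^{0,\gamma}(\Sph)$ with $0\le\gamma\le1$, where $C^{0,0}=L^\infty$, then for each $k\ge0$,
\[
\nabla^k(U-U_0)=O\big(|x|^{2-4\alpha-\gamma}\big)\quad\text{as }|x|\to\infty .
\]
\item[(iv)] If $\sigma\in C^1(\Sph)$, then $u_1:=-\PP\Div(u_0\otimes u_0)$ is homogeneous of degree $1-4\alpha$ and continuous away from the origin, and
\[
U-U_0=u_1+o\big(|x|^{1-4\alpha}\big)\quad\text{as }|x|\to\infty .
\]
\end{itemize}
\end{theorem}

Our second result gives global regularity below the critical exponent.

\begin{theorem}\label{main2}
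There are absolute constants $c_0,K_0>0$ with the following property. Let $\alpha\in(\frac12,1)$ and let $u_0$ satisfy \eqref{data}. Suppose that
\begin{equation}\label{cond}
(5-6\alpha)\big(1+\|\sigma\|_{C^{0,1}(\Sph)}\big)\le c_0\qquad\text{or}\qquad(5-6\alpha)\big(1+\|\sigma\|_{L^\infty(\Sph)}\big)^{K_0}\le c_0 .
\end{equation}
Then every suitable profile belongs to $C^\infty(\RR^3)$.
\end{theorem}

Returning to \eqref{NS}, we obtain the following consequence.

\begin{corollary}\label{coro}
For every $\alpha\in(\frac12,1)$ and every $u_0$ satisfying \eqref{data}, problem \eqref{NS} has a forward self-similar distributional solution $u$ with $u(t)\to u_0$ in $L^2_{\rm loc}$ as $t\to0$. If $\sigma$ is Lipschitz and \eqref{cond} holds, then $u$ is smooth in $\RR^3\times(0,\infty)$ and, for each $k\ge0$,
\[
|u(x,t)|\le\frac{C}{(|x|+t^{\frac1{2\alpha}})^{2\alpha-1}},\qquad
\big|\nabla^k\big(u-e^{-t\Lambda^{2\alpha}}u_0\big)(x,t)\big|\le\frac{C_k\,t^{1-\frac k{2\alpha}}}{(|x|+t^{\frac1{2\alpha}})^{4\alpha-1}} .
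\]
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(i)] For $\alpha\ge\frac56$ condition \eqref{cond} is no restriction. So for $\alpha<1$ our results contain Theorem \ref{known}, and they extend its smoothness assertion to data that are merely bounded. We do not treat $\alpha=1$, for which see \cite{JS,BP,MZ}. Theorem \ref{main1}(ii) and (iii) are fractional counterparts of estimates of Bradshaw and Phelps \cite{BP}.
\item[(ii)] The rate $|x|^{1-4\alpha}$ is attained whenever $\sigma\in C^1$ and $u_1\ne0$. An example is $u_0=|x|^{-2\alpha}(-x_2,x_1,0)$, since $u_0\cdot\nabla u_0=-|x|^{-4\alpha}(x_1,x_2,0)$ is not a gradient.
\item[(iii)] The dimension $5-6\alpha$ is the one found for the steady equations by Tang and Yu \cite{TY16}. Regularity on a data-dependent interval of supercritical exponents was proved for the hyperdissipative Cauchy problem by Colombo and Haffter \cite{CH}, by a different method.
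\item[(iv)] For a fixed $\alpha<\frac56$ and data too large for \eqref{cond}, we do not know whether $\Sigma$ is empty. Theorem \ref{main1} applies to such data without change.
\end{itemize}
\end{remark}

\noindent\textbf{Notations.} We write $\la x\ra=(1+|x|^2)^{1/2}$ and $M=1+\|\sigma\|_{L^\infty}$. The Riesz transforms are $\cR_i$, and $\PP$ is the Leray projector, so that $\PP\Div F=\Div F+\nabla\cR_i\cR_jF_{ij}$. Unless stated otherwise, the constants $C$ and those implicit in $\lesssim$ and $\approx$ depend only on $\alpha$ and on orders of differentiation, and \emph{they stay bounded when $\alpha$ ranges over a compact subset of $(\frac12,1)$}. The symbol $C_M$ denotes a quantity $CM^K$, with $C$ and $K$ of this kind. For $r,b\ge0$, the space $X^r_b$ is defined by the norm
\[
\|g\|_{X_b^r}=\sup_x\,\la x\ra^b\|g\|_{C^r(B_1(x))},
\]
where $C^r$ is the H\"older space, read as $W^{r,\infty}$ for integer $r$. We put $X_b^\infty=\bigcap_rX^r_b$. Note that $X^r_b\cdot X^r_{b'}\subset X^r_{b+b'}$.

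Section \ref{pre} contains the linear theory, the construction of suitable profiles and some lemmas on local averages. In Section \ref{reg} we prove Theorem \ref{main1}(i) and Theorem \ref{main2}. The decay estimates and Corollary \ref{coro} are proved in Section \ref{decay}.

\section{Preliminaries and existence of suitable profiles}\label{pre}

\subsection{The linear theory}
Let $G_t$ and $K_t$ be the kernels of $e^{-t\Lambda^{2\alpha}}$ and $e^{-t\Lambda^{2\alpha}}\PP\Div$. We use the classical bounds (see \cite{BG,BJ,DL})
\begin{equation}\label{kernel}
\begin{gathered}
G_t(z)\approx t\,(t^{\frac1{2\alpha}}+|z|)^{-3-2\alpha},\qquad|\nabla^kG_t(z)|\lesssim(t^{\frac1{2\alpha}}+|z|)^{-k}G_t(z),\\
|\nabla^kK_t(z)|\lesssim(t^{\frac1{2\alpha}}+|z|)^{-4-k},
\end{gathered}
\end{equation}
and the scaling identity
\begin{equation}\label{scal}
\Lambda^{2\alpha}G_t=-\partial_tG_t=\frac1{2\alpha t}\,(3G_t+z\cdot\nabla G_t).
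\end{equation}
Put $h_t=G_t*u_0=t^{\frac1{2\alpha}-1}U_0(t^{-\frac1{2\alpha}}\,\cdot)$. Then $h_1=U_0$ and $\cL U_0=0$.

\begin{lemma}\label{heat}
Let $0\le\gamma\le1$, $k\ge0$ and $0<s\le1$. Then $|\nabla^kU_0|\lesssim M\la x\ra^{1-2\alpha}$, $|h_s|\lesssim M|x|^{1-2\alpha}$, and
\[
|\nabla^{k+1}U_0|+|\nabla^k\Lambda^{2\alpha}U_0|\lesssim\|\sigma\|_{C^{0,\gamma}}\la x\ra^{1-2\alpha-\gamma},\qquad
|h_s-u_0|\lesssim\|\sigma\|_{C^{0,\gamma}}|x|^{1-2\alpha}\la x\ra^{-\gamma}.
\]
If $\sigma\in C^1$, then $h_s-u_0=o(|x|^{-2\alpha})$ as $|x|\to\infty$, uniformly in $s$.
\end{lemma}

\begin{proof}
Since $2\alpha>1$, each of the kernels $\kappa=G_s,\ \nabla^kG_1,\ \nabla^k\Lambda^{2\alpha}G_1$ satisfies $\int\la z\ra|\kappa|\lesssim1$ and $|\kappa(z)|\lesssim|z|^{-3-2\alpha}$. For $|x|\ge1$ we split the convolution at $|z|=|x|/2$ and find
\[
\Big|\kappa*u_0(x)-u_0(x)\int\kappa\Big|\lesssim\|\sigma\|_{C^{0,\gamma}}\Big(|x|^{1-2\alpha-\gamma}+\int_{|z|>\frac{|x|}2}\frac{|x-z|^{1-2\alpha}+|x|^{1-2\alpha}}{|z|^{3+2\alpha}}\dd z\Big).
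\]
The last integral is $C|x|^{1-4\alpha}\le C|x|^{1-2\alpha-\gamma}$. The kernels $\nabla^{k+1}G_1$ and $\nabla^k\Lambda^{2\alpha}G_1$ have mean zero, so the estimates follow for $|x|\ge1$. For $|x|\le1$ the bounds on $U_0$ are clear, and the bound on $h_s$ follows from that on $U_0$ by scaling.

Let $\sigma\in C^1$. As $G_s$ is even, in the region $|z|\le|x|/2$ we may replace $u_0(x-z)-u_0(x)$ by $u_0(x-z)-u_0(x)+z\cdot\nabla u_0(x)$. This is at most $|x|^{-2\alpha}|z|\,\omega(|z|/|x|)$, with a bounded modulus of continuity $\omega$. Dominated convergence gives the last claim.
\end{proof}

For a tensor field $F$ we define
\[
F_s=s^{\frac1\alpha-2}F\big(s^{-\frac1{2\alpha}}\,\cdot\big),\qquad\cB F=-\int_0^1K_{1-s}*F_s\dd s .
\]
This representation of solutions to the linearized problem is the one used in \cite{LMZ21,MZ}.

\begin{lemma}\label{duh}
\begin{itemize}
\item[(a)] If $0\le b\le4$, $r\ge0$ and $0\le\theta<2\alpha-1$, then $\|\cB F\|_{X_b^{r+\theta}}\le C_{r,\theta}\|F\|_{X^r_b}$.
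\item[(b)] If $F\in L^1$ is supported in $B_R$, then $|\nabla^k\cB F(x)|\lesssim|x|^{-4-k}\|F\|_1$ for $|x|\ge2R$.
\item[(c)] Let $F$ be a finite sum of elements of spaces $L^p$ with $1<p<\infty$. Then $\cL\cB F=-\PP\Div F$. If $Z\in L^2$ and $\cL Z=-\PP\Div F$, then $Z=\cB F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $t\le1$ and $0\le b\le4$ we have
\begin{equation}\label{conv}
\int(t^{\frac1{2\alpha}}+|z|)^{-4-k}\la x-z\ra^{-b}\dd z\lesssim t^{-\frac{1+k}{2\alpha}}\la x\ra^{-b}.
\end{equation}
Only the region where $|x|\ge2$ and $|x-z|\le|x|/2$ needs comment. There $|z|\approx|x|$, and the integrand is at most $C|x|^{-b}\la x-z\ra^{-4}$.

By \eqref{conv}, convolution with $K_t$ maps $X_b^r$ to $X_b^r$ with norm $\lesssim t^{-1/2\alpha}$, and to $X_b^{r+1}$ with norm $\lesssim t^{-1/\alpha}$. By interpolation of H\"older norms, it maps $X^r_b$ to $X_b^{r+\theta}$ with norm $\lesssim t^{-(1+\theta)/2\alpha}$, which is integrable in $t$. This handles $s\ge\frac12$, where $\|F_s\|_{X_b^r}\lesssim\|F\|_{X_b^r}$. For $s\le\frac12$ we put all derivatives on $K_{1-s}$ and use $\|F_s\|_{X^0_b}\lesssim s^{\frac1\alpha-2}\|F\|_{X^0_b}$. This is integrable because $\alpha<1$.

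(b) For $s\le1$, the field $F_s$ is supported in $B_R$ and $\|F_s\|_1\le\|F\|_1$. Now use \eqref{kernel}.

(c) The integral converges, since $\|F_s\|_p\le s^{\frac1\alpha-2}\|F\|_p$. Given $Z$, put $z(t)=t^{\frac1{2\alpha}-1}Z(t^{-\frac1{2\alpha}}\,\cdot)$. The equation $\cL Z=-\PP\Div F$ is equivalent to $(\partial_t+\Lambda^{2\alpha})z=-\PP\Div F_t$ for $t>0$. If $Z=\cB F$, then $z(t)=-\int_0^tK_{t-s}*F_s\dd s$, which solves the latter equation. If $Z\in L^2$, then $\|z(t)\|_2=t^{\frac{5-4\alpha}{4\alpha}}\|Z\|_2\to0$. So Duhamel's formula on $[t,1]$ gives $Z=\cB F$ as $t\to0$.
\end{proof}

\subsection{The background field and the existence of suitable profiles}

\begin{proposition}\label{background}
There are divergence-free fields $H\in\mathscr D(\RR^3)$ and $A\in X^\infty_{2\alpha-1}$ such that
\begin{equation}\label{Aeq}
A=U_0-H+\cB(A\otimes A),\qquad\|A\|_\infty+\|\nabla A\|_\infty\le\tfrac18 .
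\end{equation}
The field $f:=\cL H$ satisfies $|f|\le C_M\la x\ra^{-3}$, and $\cL A+\PP\Div(A\otimes A)=-f$.
\end{proposition}

\begin{proof}
By homogeneity, $u_0=\curl\psi$ with $\psi=(u_0\times x)/(3-2\alpha)$. Since $0<2-2\alpha<2\alpha$, the field $\Psi=G_1*\psi$ is well defined and $|\nabla^k\Psi|\lesssim M\la x\ra^{2-2\alpha}$. Fix $\chi\in\mathscr D(B_2)$ equal to $1$ on $B_1$. For $R\ge1$ let $\chi_R=\chi(\cdot/R)$ and
\[
H=\curl(\chi_R\Psi),\qquad A_0=U_0-H=(1-\chi_R)U_0-\nabla\chi_R\times\Psi .
\]
By Lemma \ref{heat}, $A_0\in X^\infty_{2\alpha-1}$ and $\|A_0\|_{X^1_0}\lesssim MR^{1-2\alpha}$. We take $R=(CM)^{1/(2\alpha-1)}$ with $C$ large. By Lemma \ref{duh}(a), the iteration $A_{n+1}=A_0+\cB(A_n\otimes A_n)$ is then a contraction in a small ball of $X^1_0$, and its limit $A$ satisfies \eqref{Aeq}. The same lemma gives
\[
\|A_{n+1}\|_{X^1_{2\alpha-1}}\le\|A_0\|_{X^1_{2\alpha-1}}+\tfrac12\|A_n\|_{X^1_{2\alpha-1}},
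\]
so $A\in X^1_{2\alpha-1}$. Repeated use of Lemma \ref{duh}(a) with $\theta>0$ yields $A\in X^\infty_{2\alpha-1}$. The bound on $f$ holds because $H$ is supported in $B_{2R}$ and $\|H\|_{C^2}\le C_M$. The last identity follows from Lemma \ref{duh}(c).
\end{proof}

We fix $A$, $H$ and $f$ from now on. Later we shall need a second background, so the next lemma is stated for a general one. Given a divergence-free field $A'\in X^\infty_{2\alpha-1}$, write
\begin{equation}\label{WFQ}
\begin{gathered}
W=U-A',\qquad F=W\otimes W+A'\otimes W+W\otimes A',\qquad Q=\cR_i\cR_jF_{ij},\\
f'=-\cL A'-\PP\Div(A'\otimes A').
\end{gathered}
\end{equation}
Then \eqref{leray} reads $\cL W+\Div F+\nabla Q=f'$. If $W\in H^\alpha$, then $W\in L^2\cap L^3$ and
\begin{equation}\label{QW}
\|QW\|_1\lesssim\|W\|_3^3+\|A'\|_\infty\|W\|_2^2 .
\end{equation}

\begin{lemma}\label{shift}
Let $U$ solve \eqref{leray} with $P=\cR_i\cR_j(U_iU_j)$, and assume $W\in H^\alpha$ and $f'\in L^2$. Then \eqref{LEI} holds if and only if
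\begin{equation}\label{LEIW}
\cQ(W;\varphi)\le\int\Big(\frac12|W|^2(A'+W)+QW\Big)\cdot\nabla\varphi+\int\big(f'-W\cdot\nabla A'\big)\cdot W\varphi
\end{equation}
for all $0\le\varphi\in\mathscr D(\RR^3)$. In that case \eqref{LEIW} holds for every smooth $\varphi\ge0$ with $\varphi$, $\la x\ra\nabla\varphi$ and $\nabla^2\varphi$ bounded, and \eqref{LEI} holds for $\varphi=G_\tau(\cdot-y)$. If moreover $\|\nabla A'\|_\infty\le\frac18$, then
\begin{equation}\label{energy}
\|W\|_{H^\alpha}\lesssim\|f'\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
For the moment regard $W$ and $Q$ as independent, with $\Div W=0$. Put $U=A'+W$, $P=\cR_i\cR_j(A'_iA'_j)+Q$ and $\mathcal N=\cL U+\Div(U\otimes U)+\nabla P$. Suppose that $W\in\mathscr D$ and $Q$ is smooth. Then the left side minus the right side equals $\int\mathcal N\cdot\varphi U$ in \eqref{LEI}, and $\int\mathcal N\cdot\varphi W$ in \eqref{LEIW}. These two differences therefore differ by $\la\mathcal N,\varphi A'\ra$. All three expressions are continuous in $(W,Q)\in H^\alpha\times L^{3/2}_{\rm loc}$, so this identity persists by density. For a solution we have $\mathcal N=0$, and the equivalence follows.

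To enlarge the class of test functions, apply the inequalities to $\varphi\chi_n$, with $0\le\chi\le1$ as above, and use dominated convergence. For \eqref{LEIW} we use \eqref{QW} and the uniform boundedness of $\Lambda^{2\alpha}(\varphi\chi_n)$ and $\la x\ra\nabla(\varphi\chi_n)$. For \eqref{LEI} with $\varphi=G_\tau(\cdot-y)$, these two functions are $O(\la x\ra^{-3-2\alpha})$ uniformly in $n$, while $A'$ and $\Gamma(A')$ are bounded. Finally, $\varphi=1$ gives \eqref{energy}, since $\frac{5-4\alpha}{4\alpha}>\frac14$.
\end{proof}

\begin{proposition}\label{exist}
A suitable profile exists.
\end{proposition}

\begin{proof}
We use \eqref{WFQ} with $A'=A$ and $f'=f$, and follow the Galerkin method, as in \cite{BT,LMZ26}. Let $\nu\in(0,1)$. Every divergence-free $W\in\mathscr D$ satisfies
\[
\int(-\nu\Delta W+\cL W+\Div F-f)\cdot W\ge\nu\|\nabla W\|_2^2+\|\Lambda^\alpha W\|_2^2+\tfrac18\|W\|_2^2-\|f\|_2\|W\|_2 .
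\]
Choose increasing finite-dimensional spaces of divergence-free test fields such that every such field is a $C^2$ limit of elements of their union with supports in a fixed ball. Brouwer's theorem gives a Galerkin solution in each space, and these solutions are bounded in $H^1$. By Rellich's theorem we obtain a divergence-free $W_\nu\in H^1$, with $\|W_\nu\|_{H^\alpha}\lesssim\|f\|_2$, such that
\[
Z:=-\nu\Delta W_\nu+\cL W_\nu+\Div F_\nu+\nabla Q_\nu-f
\]
annihilates divergence-free test fields. Here $F_\nu$ and $Q_\nu$ are formed from $W_\nu$ as in \eqref{WFQ}.

Thus $\curl Z=0$, and also $\Div Z=0$, so $Z$ is harmonic. It therefore equals its average against a radial test function of unit mass dilated by a factor $R$. These averages tend to zero as $R\to\infty$, because $W_\nu,F_\nu,Q_\nu,f\in L^2$ and $x_j\partial_jW_\nu=\partial_j(x_jW_\nu)-3W_\nu$. Hence $Z=0$.

Every term of $Z$ lies in $H^{-1}_{\rm loc}$, so we may test with $\varphi W_\nu$. This gives \eqref{LEIW} for $W_\nu$, with the additional term $\frac\nu2\int|W_\nu|^2\Delta\varphi$ on the right. Along a sequence $\nu\to0$ we have $W_\nu\to W$ weakly in $H^\alpha$, almost everywhere, and strongly in $L^3_{\rm loc}$; the last convergence uses $\alpha>\frac12$. Moreover $W_\nu\otimes W_\nu$ converges weakly in $L^{3/2}$ and $A\otimes W_\nu$ converges weakly in $L^2$. Hence $Q_\nu\to Q$ weakly in $L^{3/2}_{\rm loc}$. We can now pass to the limit in the equation and in \eqref{LEIW}, using Fatou's lemma for $\Gamma$ and the decay of $\Lambda^{2\alpha}\varphi$ at infinity. By Lemma \ref{shift}, $U=A+W$ is suitable.
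\end{proof}

\begin{remark}\label{auto}
The argument showing $Z=0$ identifies the pressure of any weak solution with $U-A\in H^\alpha$. If $\alpha\ge\frac56$, then $F,Q\in H^{2\alpha-3/2}\subset H^{1-\alpha}$, so every term of the equation for $W$ lies in $H^{-\alpha}_{\rm loc}$. Testing with $\varphi W$ gives \eqref{LEIW} with equality. Thus all these weak solutions are suitable.
\end{remark}

\subsection{Some lemmas on local averages}
In what follows, $\tau$ and $\rho$ are always linked by $\tau=\rho^{2\alpha}$. For a field $g$ and a point $y$ we put
\begin{gather*}
w(y,\rho)=\Big(\fint_{B_\rho(y)}|g|^3\Big)^{1/3},\qquad m(y,\rho)=\sup_{\lambda\ge\rho}w(y,\lambda),\\
Y(y,\tau)=\int|g|^2G_\tau(\cdot-y),\qquad D(y,\tau)=\int\Gamma(g)\,G_\tau(\cdot-y).
\end{gather*}
For $g\in L^3+L^\infty$, the function $m$ is continuous and nonincreasing in $\rho$, and
\begin{equation}\label{doubling}
m(y,\rho)\le(r/\rho)\,m(y,r)\quad\text{for }\rho\le r .
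\end{equation}
By \eqref{kernel},
\begin{equation}\label{harnack}
D(y',\tau')\approx D(y,\tau)\qquad\text{if }|y'-y|\le\rho\text{ and }\tau\le\tau'\le2\tau .
\end{equation}
We recall two facts about $H^\alpha$ on a ball $B$ of radius $\lambda$; see \cite[Sections 5 and 6]{DPV}. First, the Poincar\'e--Sobolev inequality holds:
\begin{equation}\label{PS}
\Big(\fint_B\Big|g-\fint_Bg\Big|^3\Big)^{2/3}\lesssim\lambda^{2\alpha}\fint_B\Gamma(g).
\end{equation}
Second, $g|_B$ has an extension $\tilde g\in H^\alpha(\RR^3)$ with $\|\Lambda^\alpha\tilde g\|_2^2\lesssim\int_B(\Gamma(g)+\lambda^{-2\alpha}|g|^2)$.

For fixed $(y,\rho)$ and $j\ge0$, write $\lambda_j=2^j\rho$, $B^j=B_{\lambda_j}(y)$, $w_j=w(y,\lambda_j)$ and $v_j^2=\fint_{B^j}|g|^2$. We have $G_\tau(\cdot-y)\gtrsim2^{-2\alpha j}\lambda_j^{-3}$ on $B^j$, and the reverse bound holds outside $B^{j-1}$. Together with \eqref{PS}, this gives
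\begin{equation}\label{vj}
v_j^2\lesssim2^{2\alpha j}Y,\qquad w_j^2\lesssim2^{2\alpha j}\big(Y+\lambda_j^{2\alpha}D\big),\qquad Y\lesssim m(y,\rho)^2 .
\end{equation}

\begin{lemma}\label{hardy}
For every $y$ and every $r>0$,
\begin{align}
\int_0^\infty\rho^{3-2\alpha}m(y,\rho)^2\frac{\dd\rho}\rho&\lesssim\|\Lambda^\alpha g\|_2^2\qquad\text{if }g\in H^\alpha,\label{hardy1}\\
\int_0^r\rho^{3-2\alpha}m(y,\rho)^2\frac{\dd\rho}\rho&\lesssim r^{3-2\alpha}m(y,r)^2+\int_{B_r(y)}\Gamma(g).\label{hardy2}
\end{align}
\end{lemma}

\begin{proof}
Let $q=\frac6{3-2\alpha}>3$, let $g^*$ be the decreasing rearrangement of $|g|$, and let $t=|B_\rho|$. Then
\[
m(y,\rho)^2\le\Big(\frac1t\int_0^t(g^*)^3\Big)^{2/3}\le\sum_{k\ge1}2^{-\frac{2k}3}g^*(2^{-k}t)^2 .
\]
Multiply by $t^{2/q}=C\rho^{3-2\alpha}$ and integrate against $\mathrm dt/t$. The result is at most $\sum_k2^{\frac{2k}q-\frac{2k}3}\|g\|^2_{L^{q,2}}$. Now \eqref{hardy1} follows from the Sobolev inequality $\|g\|_{L^{q,2}}\lesssim\|\Lambda^\alpha g\|_2$ in Lorentz spaces \cite{ON}. For \eqref{hardy2}, apply \eqref{hardy1} to the extension $\tilde g$ of $g|_{B_r(y)}$, and note that $m_g(y,\rho)\le m_{\tilde g}(y,\rho)+m_g(y,r)$ for $\rho\le r$.
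\end{proof}

The next lemma is the basis of all our regularity results.

\begin{lemma}\label{key}
Let $U$ be a suitable profile. Let either $g=U$, $A'=0$, $f'=0$, or $g=U-A$, $A'=A$, $f'=f$. For $0<\tau\le2$,
\begin{multline}\label{PDI}
-(1+\tau)\partial_\tau Y-\frac1{2\alpha}\,y\cdot\nabla_yY+2D\\
\le C\Big(\sum_{j\ge0}2^{-2\alpha j}\frac{w_j^3}{\lambda_j}+Y^{1/2}\sum_{j\ge0}\frac{v_j^2}{\lambda_j}+\frac Y\rho+\int|f'|^2G_\tau(\cdot-y)\Big).
\end{multline}
\end{lemma}

\begin{proof}
Take $\varphi=G_\tau(\cdot-y)$ in \eqref{LEI} or in \eqref{LEIW}. Writing $x=(x-y)+y$ and using \eqref{scal}, we compute
\[
2\cQ(g;\varphi)=2D-(1+\tau)\partial_\tau Y-\frac1{2\alpha}\,y\cdot\nabla_yY-\frac{2\alpha-1}\alpha\,Y .
\]
The last integral in \eqref{LEIW} is at most $CY+\int|f'|^2\varphi$, and $Y\lesssim Y/\rho$. It remains to estimate the flux.

Let $(\psi_j)_{j\ge0}$ be a smooth dyadic partition of unity centred at $y$. Here $\psi_j$ is supported in $B^{j+1}$, and it vanishes on $B^{j-1}$ for $j\ge1$. Then $\varphi_j=\psi_j\varphi$ satisfies $|\nabla\varphi_j|\lesssim2^{-2\alpha j}\lambda_j^{-4}$. Since $|A'|\le1$,
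\[
\Big|\int|g|^2(A'+g)\cdot\nabla\varphi_j\Big|\lesssim2^{-2\alpha j}\lambda_j^{-1}\big(w_{j+1}^3+v_{j+1}^2\big).
\]

The pressure is $Q=\cR_i\cR_lF_{il}$, with $F=g\otimes g+A'\otimes g+g\otimes A'$. Split it as $Q=Q_j'+Q_j''$, where $Q_j'$ is generated by $F\mathbf 1_{B^{j+2}}$. The Calder\'on--Zygmund inequality, in $L^{3/2}$ for the quadratic part and in $L^2$ for the linear part, gives
\[
\Big|\int Q_j'\,g\cdot\nabla\varphi_j\Big|\lesssim2^{-2\alpha j}\lambda_j^{-1}\big(w_{j+2}^3+v_{j+2}^2\big).
\]
On $B^{j+1}$ we have $|Q_j''-Q_j''(y)|\lesssim\lambda_j\sum_{k\ge0}\lambda_k^{-1}(v_k^2+v_k)$. Since $\Div g=0$, constants do not contribute to the integral, and therefore
\[
\Big|\int Q_j''\,g\cdot\nabla\varphi_j\Big|\lesssim2^{-2\alpha j}v_{j+1}\sum_{k\ge0}\lambda_k^{-1}(v_k^2+v_k).
\]
We now sum over $j$. By \eqref{vj} and $\alpha<1$,
\[
\sum_j2^{-2\alpha j}v_{j+1}\lesssim Y^{1/2},\qquad\sum_j2^{-2\alpha j}\frac{v_j^2}{\lambda_j}\lesssim\frac Y\rho,\qquad\sum_k\frac{v_k}{\lambda_k}\lesssim\frac{Y^{1/2}}\rho .
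\]
This proves \eqref{PDI}.
\end{proof}

\section{Regularity of suitable profiles}\label{reg}

Throughout this section, $U$ is a suitable profile.

\subsection{Boundedness far from the origin}
In this subsection the averages $w,m,Y,D$ refer to $g=W=U-A$.

\begin{proposition}\label{far}
There is $R_*\le C_M$ such that $|W(y)|^2\le C_M/|y|$ for almost every $|y|\ge R_*$. In particular, $\Sigma$ is a compact subset of $\overline{B_{R_*}}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the unit scale.} By \eqref{energy}, $\|W\|_{H^\alpha}\le C_M$. Let $\eta$ be smooth, radial and nondecreasing, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$. For $R\ge1$, take $\varphi=\eta(\cdot/R)$ in \eqref{LEIW}. Then $x\cdot\nabla\varphi\ge0$, $|\nabla\varphi|+|\Lambda^{2\alpha}\varphi|\lesssim1/R$ and $\|f\varphi\|_2\le C_M/R$. Using \eqref{QW}, we get
\[
\int_{|x|\ge R}\big(\Gamma(W)+|W|^2\big)\le\frac{C_M}R .
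\]
Splitting the integrals that define $Y$ and $D$ at $|x|=|y|/2$, we deduce
\begin{equation}\label{unit}
Y(y,1)+D(y,1)\le C_M\la y\ra^{-1}.
\end{equation}
By \eqref{vj}, $w(y,1)^3\le C_M\la y\ra^{-3/2}$. For $\lambda\ge1$ we have $w(y,\lambda)^3\lesssim\fint_{B_{2\lambda}(y)}w(z,1)^3\dd z$. The average of $\la z\ra^{-3/2}$ over any ball centred at $y$ is $\lesssim\la y\ra^{-3/2}$. With \eqref{doubling}, this gives
\begin{equation}\label{m1}
m(y,\rho)\le C_M\,\rho^{-1}\la y\ra^{-1/2}\qquad\text{for }0<\rho\le1 .
\end{equation}

\emph{Step 2: integration along characteristics.} We claim that there is $\varepsilon=\varepsilon(\alpha)\in(0,1)$ with the following property. Suppose that $R\ge1$, $0<\rho_*\le\frac12$, and $m(y,\rho_*)\le\varepsilon$ for all $|y|\ge R$. Then for $|y|\ge R$ and $\rho_*\le\rho\le\frac12$,
\begin{equation}\label{claim}
Y(y,\tau)\le\frac{C_M}{|y|},\qquad w(y,\rho)^2\le C_M\Big(\frac1{|y|}+\rho^{2\alpha-1}\Big),
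\end{equation}
where $C_M$ does not depend on $R$ or $\rho_*$.

Let $|y|\ge R$ and $\rho_*\le\rho\le1$, so that $v_j\le w_j\le\varepsilon$ for all $j$. By \eqref{vj} and \eqref{m1},
\begin{gather*}
\sum_{\lambda_j\le1}2^{-2\alpha j}\frac{w_j^3}{\lambda_j}\lesssim\varepsilon\sum_{\lambda_j\le1}\Big(\frac Y{\lambda_j}+\lambda_j^{2\alpha-1}D\Big)\lesssim\frac Y\rho+\varepsilon D,\\
\sum_{\lambda_j>1}2^{-2\alpha j}\frac{w_j^3}{\lambda_j}\lesssim m(y,1)^3\le\frac{C_M}{|y|},\qquad
Y^{1/2}\sum_j\frac{v_j^2}{\lambda_j}\lesssim\varepsilon Y\sum_j\frac{2^{\alpha j}}{\lambda_j}\lesssim\frac Y\rho .
\end{gather*}
Also $\int|f|^2G_\tau(\cdot-y)\le C_M/|y|$. We fix $\varepsilon$ so small that the term $\varepsilon D$ can be absorbed in \eqref{PDI}.

Now let $|y_0|\ge R$ and $\rho_0\in[\rho_*,\frac12]$, and put
\[
y(\tau)=\Big(\frac{1+\tau}{1+\tau_0}\Big)^{\frac1{2\alpha}}y_0,\qquad\tau_0=\rho_0^{2\alpha}\le\tau\le1 .
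\]
Then $|y(\tau)|\ge|y_0|$, and $(1+\tau)y'=y/(2\alpha)$. Along this curve \eqref{PDI} becomes
\[
-(1+\tau)\frac{\mathrm d}{\mathrm d\tau}Y(y(\tau),\tau)+D(y(\tau),\tau)\le C\tau^{-\frac1{2\alpha}}Y(y(\tau),\tau)+\frac{C_M}{|y_0|}.
\]
The function $\tau^{-1/2\alpha}$ is integrable on $(0,1)$. So Gronwall's lemma, started at $\tau=1$ from \eqref{unit}, gives
\[
Y(y_0,\tau_0)+\int_{\tau_0}^1D(y(\tau),\tau)\dd\tau\le\frac{C_M}{|y_0|}.
\]
Let $\ell=\min\{\tau_0,\rho_0/|y_0|\}$. For $\tau\in[\tau_0,\tau_0+\ell]$ we have $|y(\tau)-y_0|\le|y_0|\ell\le\rho_0$. Hence \eqref{harnack} yields
\[
\tau_0D(y_0,\tau_0)\le\frac{\tau_0}\ell\,\frac{C_M}{|y_0|}\le C_M\Big(\frac1{|y_0|}+\rho_0^{2\alpha-1}\Big).
\]
Since $w(y_0,\rho_0)^2\lesssim Y+\tau_0D$ by \eqref{vj}, the claim follows.

\emph{Step 3: induction on scales.} With the constant of \eqref{claim}, choose $r\le\frac12$ such that $C_Mr^{2\alpha-1}\le\varepsilon^2/8$. Then, using \eqref{m1}, choose $R_*\ge1$ such that $C_M/R_*\le\varepsilon^2/8$ and $m(y,r)\le\varepsilon/2$ for $|y|\ge R_*$. Both $1/r$ and $R_*$ may be taken of the form $C_M$.

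Suppose that $m(y,2^{-k}r)\le\varepsilon/2$ for all $|y|\ge R_*$. By \eqref{doubling}, Step 2 applies with $\rho_*=2^{-k-1}r$. It gives $w(y,\rho)\le\varepsilon/2$ for $\rho_*\le\rho\le r$, so $m(y,2^{-k-1}r)\le\varepsilon/2$ for all $|y|\ge R_*$. By induction, \eqref{claim} holds for all small $\rho$. Letting $\tau\to0$ at Lebesgue points of $|W|^2$ finishes the proof.
\end{proof}

\subsection{Partial regularity}
From now on in this section, $w,m,Y,D$ refer to $g=U$. We put
\[
N(y,\rho)=m(y,\rho)+\la y\ra,\qquad S(y,\rho)=\rho^{2\alpha-1}N(y,\rho),
\]
and omit $y$ when it is fixed. We have $|\nabla_yY|\lesssim Y/\rho$, $Y\lesssim m^2$ and $v_j\le w_j\le m$. So \eqref{PDI} implies
\[
-\partial_\tau Y+\tfrac23D\le C\tau^{-\frac1{2\alpha}}N(\rho)^3\qquad\text{for }0<\tau\le2 .
\]
Integrate from $\tau$ to $r^{2\alpha}$, and use \eqref{harnack} on $[\tau,2\tau]$ and the monotonicity of $N$. This gives
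\begin{equation}\label{local}
Y(\tau)+\tau D(\tau)\lesssim N(r)^2+r^{2\alpha-1}N(\rho)^3\qquad\text{for }0<2\tau\le r^{2\alpha}\le2 .
\end{equation}

\begin{lemma}\label{eps}
There is $\varepsilon_0=\varepsilon_0(\alpha)>0$ such that $y\notin\Sigma$ whenever $S(y,r)\le\varepsilon_0$ for some $r\le1$. Moreover, $U\in C^\infty(\RR^3\setminus\Sigma)$.
\end{lemma}

\begin{proof}
Let $\rho\le r\le1$. For $\rho\le\lambda\le r/2$ we bound $w(y,\lambda)$ by \eqref{vj} and \eqref{local}. For $\lambda\ge r/2$ we have $w(y,\lambda)\le2m(y,r)$. Thus $\xi(\rho)=N(\rho)/N(r)$ satisfies
\[
\xi^2\le C_1\big(1+S(r)\xi^3\big),\qquad\xi(r)=1,
\]
with some $C_1\ge1$. Let $\varepsilon_0=C_1^{-3/2}/8$. If $S(r)\le2\varepsilon_0$, the continuous function $\xi$ cannot take the value $2\sqrt{C_1}$. Hence $m(y,\rho)\le2\sqrt{C_1}\,N(y,r)$ for all $\rho\le r$. For $y'\in B_r(y)$ we have $N(y',r)\le2N(y,r)$. So if $S(y,r)\le\varepsilon_0$, the preceding bound applies at every such $y'$, and $U$ is bounded in $B_r(y)$.

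Let $\Omega=\RR^3\setminus\Sigma$, and assume $U\in H^s_{\rm loc}(\Omega)$ for some $s\ge\alpha$. Since $U\in L^\infty_{\rm loc}(\Omega)$, we have $U\otimes U\in H^s_{\rm loc}(\Omega)$. The equation $-\Delta P=\partial_i\partial_j(U_iU_j)$ gives $P\in H^s_{\rm loc}(\Omega)$. By \eqref{leray}, $\Lambda^{2\alpha}U\in H^{s-1}_{\rm loc}(\Omega)$. The operators $\Lambda^{2\alpha}$ and $(1+\Lambda^{2\alpha})^{-1}$ have kernels that are smooth off the origin and integrable at infinity, together with their derivatives. Since $U\in L^2+L^\infty$, localization gives $U\in H^{s+2\alpha-1}_{\rm loc}(\Omega)$. As $2\alpha>1$, iteration shows that $U$ is smooth in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(i)]
Compactness of $\Sigma$ and smoothness off $\Sigma$ have been shown. Note the identity
\begin{equation}\label{weight}
\rho^\delta S(\rho)^2=\rho^{3-2\alpha}N(\rho)^2 .
\end{equation}
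By \eqref{hardy2}, $\int_0^1\rho^{\delta-1}S(\rho)^2\dd\rho<\infty$. If $\delta\le0$, this forces $\inf_{\rho\le1}S(\rho)=0$ at every point, so $\Sigma=\emptyset$.

Let $\delta>0$, and put $e(\lambda)=\lambda^{-\delta}\int_{B_\lambda(y)}\Gamma(U)$. By \eqref{PS}, the $L^3$ mean oscillation of $U$ on $B_\lambda(y)$ is $\lesssim\lambda^{1-2\alpha}e(\lambda)^{1/2}$. Summing over dyadic radii, we obtain for $\rho\le r$
\[
m(y,\rho)\lesssim m(y,r)+\rho^{1-2\alpha}\sup_{\lambda\le r}e(\lambda)^{1/2}.
\]
Hence $\limsup_{\rho\to0}S(\rho)\lesssim\limsup_{\lambda\to0}e(\lambda)^{1/2}$. By Lemma \ref{eps}, $\limsup_{\lambda\to0}e(\lambda)>0$ at every point of $\Sigma$. For a locally integrable density, the set of such points is $\mathcal H^\delta$-null \cite[Section 2.4.3]{EG}.
\end{proof}

\subsection{Global regularity below the critical exponent}
Here we take $\frac45\le\alpha<\frac56$, so all constants are absolute.

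\begin{proposition}\label{gap}
There is an absolute constant $c_1>0$ with the following property. Let $0<\delta\le c_1$ and $U=A'+W'$, where $\|A'\|_\infty\le a$, $W'\in H^\alpha$ and $\|\Lambda^\alpha W'\|_2^2\le E$. Then every $y\in\Sigma$ satisfies
\begin{equation}\label{gapineq}
\delta^3\,(1+E)\,(a+\la y\ra)^{2\delta}\ge c_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $y\in\Sigma$ and $s=\inf_{0<\rho\le1}S(y,\rho)$. By Lemma \ref{eps}, $s>0$. For every $r\le1$, \eqref{weight} gives
\begin{equation}\label{lower}
\frac{s^2r^\delta}\delta\le I(r):=\int_0^r\rho^{3-2\alpha}N(\rho)^2\frac{\dd\rho}\rho .
\end{equation}
We bound $I(r)$ in two ways.

First, apply \eqref{local} at the radius $r$, with outer radius $2^{1/2\alpha}r$. We find
\[
\int_{B_r(y)}\Gamma(U)\lesssim r^3D(r^{2\alpha})\lesssim r^{3-2\alpha}N(r)^2\big(1+S(r)\big).
\]
By \eqref{hardy2} and \eqref{weight}, $I(r)\le C_2r^\delta S(r)^2(1+S(r))$. Insert this in \eqref{lower}, and let $r$ run through a sequence with $S(r)\to s$. Since $s>0$, we get $1\le C_2\delta(1+s)$. If $\delta\le1/(2C_2)$, it follows that
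\begin{equation}\label{big}
s\ge\frac1{2C_2\delta}.
\end{equation}

Second, we have $m_U\le m_{W'}+a$, so \eqref{hardy1} gives $I(r)\lesssim E+r^{3-2\alpha}(a+\la y\ra)^2$. Choose $r=(a+\la y\ra)^{-2}$. Since $3-2\alpha\ge1$, we have $I(r)\lesssim1+E$, and \eqref{lower} yields
\[
s^2\lesssim\delta\,(1+E)\,(a+\la y\ra)^{2\delta}.
\]
Comparing this with \eqref{big} proves \eqref{gapineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The case $\delta\le0$ is covered by Theorem \ref{main1}(i). Let $\delta>0$ and $c_0\le\min\{c_1,\frac15\}$. Then \eqref{cond} implies $\delta\le c_1$ and $\alpha\ge\frac45$. Suppose that $y\in\Sigma$. By Proposition \ref{far}, $\la y\ra\le C_M$.

\emph{Bounded data.} Apply Proposition \ref{gap} with $A'=A$, $a=1$ and $E\le C_M$. It gives $1\le C\delta^3M^K$, with absolute $C$ and $K$. This contradicts the second condition in \eqref{cond} if $K_0=K/3$ and $c_0$ is small.

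\emph{Lipschitz data.} Let $M_1=1+\|\sigma\|_{C^{0,1}}$. To obtain a better energy bound, we use the background $A'=h_T$ with $T=CM_1\ge1$. For $C$ large, Lemma \ref{heat} and scaling give
\[
\|\nabla h_T\|_\infty=T^{-1}\|\nabla U_0\|_\infty\le\tfrac18,\qquad\|h_T\|_\infty\lesssim M_1 .
\]
Since $2\alpha\ge\frac85>\frac32$, Lemma \ref{heat} with $\gamma=1$ also gives
\[
\|\Lambda^{2\alpha}U_0\|_{H^1}\lesssim M_1,\qquad\|U_0\cdot\nabla U_0\|_2\lesssim M_1^2 .
\]
In particular, $U_0-h_T=\int_1^T\Lambda^{2\alpha}h_t\dd t\in H^1$. Moreover $A-U_0\in X^1_{4\alpha-1}\subset H^1$ by Proposition \ref{Adecay} below, whose proof uses only Section \ref{pre}. Hence $W'=U-h_T\in H^\alpha$.

By self-similarity, $\cL h_T=\Lambda^{2\alpha}h_T+T\partial_Th_T=(1-T)\Lambda^{2\alpha}h_T$. So the residual $f'$ in \eqref{WFQ} satisfies
\[
\|f'\|_2\le T\|\Lambda^{2\alpha}h_T\|_2+\|h_T\cdot\nabla h_T\|_2\lesssim T^{\frac5{4\alpha}-2}\big(TM_1+M_1^2\big)\lesssim M_1^{\frac5{4\alpha}} .
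\]
By \eqref{energy} we may take $E=CM_1^{5/2\alpha}=CM_1^{3+\delta/2\alpha}$. Proposition \ref{gap} now gives
\[
1\le C(\delta M_1)^3M_1^{K\delta},
\]
with absolute $C$ and $K$. Under the first condition in \eqref{cond} we have $M_1^\delta\le e^{\delta M_1}\le e$. Therefore $1\le Ce^Kc_0^3$, which is false for small $c_0$.

In both cases $\Sigma=\emptyset$, and $U$ is smooth by Lemma \ref{eps}.
\end{proof}

\section{The optimal decay estimate for forward self-similar solutions}\label{decay}

In this section, constants may also depend on $\sigma$, $\gamma$ and $U$. We split $U-U_0=(U-A)+(A-U_0)$ and treat the two terms separately.

\subsection{The decay of the remainder}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Let $W=U-A$, and let $F$ be as in \eqref{WFQ} with $A'=A$. Since $f=\cL H$, we have $\cL(W-H)=-\PP\Div F$. By Lemma \ref{duh}(c),
\[
W=H+\cB F .
\]
Write $g\in\mathcal O(r,b)$ if $g$ agrees outside some ball with an element of $X^r_b$. Fix $\theta\in(0,2\alpha-1)$. Split $F$ with a smooth cut-off, and apply Lemma \ref{duh}(a) to the outer part and Lemma \ref{duh}(b) to the inner part. This shows that $F\in\mathcal O(r,b)$ implies $\cB F\in\mathcal O(r+\theta,\min\{b,4\})$.

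By Proposition \ref{far}, $W\in\mathcal O(0,\frac12)$. Suppose that $W\in\mathcal O(r,b)$ with $b\ge\frac12$. Then $F\in\mathcal O(r,b+\kappa)$, where $\kappa=\min\{2\alpha-1,\frac12\}>0$. Hence $W\in\mathcal O(r+\theta,\min\{b+\kappa,4\})$. By iteration, $W\in\mathcal O(r,4)$ for every $r$.
\end{proof}

\subsection{The optimal decay estimate}

\begin{proposition}\label{Adecay}
Let $\sigma\in C^{0,\gamma}(\Sph)$ with $0\le\gamma\le1$, and put $b=4\alpha-2+\gamma$. Then $A-U_0\in X_b^\infty$. If $\sigma\in C^1(\Sph)$, then $u_1$ is continuous away from the origin and $A-U_0=u_1+o(|x|^{1-4\alpha})$.
\end{proposition}

\begin{proof}
\emph{Step 1: the first iterate.} We show that $V_1:=\cB(U_0\otimes U_0)$ belongs to $X^\infty_b$. For $\gamma=0$ this follows from Lemma \ref{duh}(a). So let $\gamma>0$; we already know that $V_1$ is bounded. Put $F^0=u_0\otimes u_0$ and write
\[
(U_0\otimes U_0)_s=h_s\otimes h_s=F^0+E_s .
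\]
By Lemma \ref{heat}, $|E_s|\lesssim|x|^{2-4\alpha}\la x\ra^{-\gamma}$. So $E_s\mathbf 1_{B_1}$ is bounded in $L^1$, and the rest of $E_s$ is bounded in $X^0_b$. By \eqref{kernel} and \eqref{conv},
\begin{equation}\label{V1}
V_1=-\int_0^1K_t*F^0\dd t+O(|x|^{-b})\qquad\text{for }|x|\ge2 .
\end{equation}

Suppose that $\gamma<1$. Since $\int K_t=0$, splitting at $|z|=|x|/2$ gives
\[
|K_t*F^0(x)|\lesssim|x|^{-b}\int|K_t(z)||z|^\gamma\dd z+|x|^{1-4\alpha}\lesssim t^{\frac{\gamma-1}{2\alpha}}|x|^{-b}.
\]
This is integrable in $t$.

Suppose that $\gamma=1$. We have $K_t*F^0=-G_t*u_1$, where $u_1=-\Div F^0-\nabla p_0$ and $p_0=\cR_i\cR_jF^0_{ij}$. Away from the origin, $\Div F^0=u_0\cdot\nabla u_0$ is locally bounded. Because $\Div u_0=0$, so is
\[
-\Delta p_0=\partial_iu_{0,j}\,\partial_ju_{0,i}.
\]
By interior elliptic regularity, $\nabla p_0$ is continuous in $\RR^3\setminus\{0\}$; this is the reason no logarithm appears. The distribution $u_1$ is homogeneous of degree $1-4\alpha>-3$, so it has no part supported at the origin. It is therefore a function with $|u_1|\lesssim|x|^{1-4\alpha}$. Splitting at $|z|=|x|/2$ again, we get $|G_t*u_1|\lesssim|x|^{1-4\alpha}$ for $|x|\ge2$ and $t\le1$.

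In both cases \eqref{V1} shows that $V_1\in X^0_b$. For the derivatives we use the semigroup property:
\[
V_1=G_{1/2}*\Big(2^{1-\frac1{2\alpha}}V_1\big(2^{\frac1{2\alpha}}\,\cdot\big)\Big)-\int_{1/2}^1K_{1-s}*(U_0\otimes U_0)_s\dd s .
\]
Let $k\ge1$. In the first term we put $\nabla^k$ on $G_{1/2}$. In the second we use $|\nabla^k(U_0\otimes U_0)|\lesssim\la x\ra^{-b}$, which follows from Lemma \ref{heat}. Then \eqref{conv} gives $\nabla^kV_1\in X^0_b$.

\emph{Step 2: the higher iterates.} By \eqref{Aeq}, the field $Z=A-U_0\in X^\infty_{2\alpha-1}$ satisfies
\[
Z=V_1-H+\cB\big(U_0\otimes Z+Z\otimes U_0+Z\otimes Z\big).
\]
Suppose that $Z\in X^\infty_{b'}$ with $2\alpha-1\le b'\le b$. Then the last term lies in $X^\infty_{b'+2\alpha-1}$ by Lemma \ref{duh}(a), since $b'+2\alpha-1\le6\alpha-2<4$. After finitely many steps we obtain
\begin{equation}\label{Z}
Z\in X^\infty_b,\qquad Z-V_1\in X^\infty_{b+2\alpha-1}.
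\end{equation}

\emph{Step 3: the leading term.} Let $\sigma\in C^1$. Then $u_0\cdot\nabla u_0$, and hence $u_1$, is continuous away from the origin. By homogeneity and \eqref{kernel}, $G_t*u_1=u_1+o(|x|^{1-4\alpha})$ uniformly in $t\le1$. By Lemma \ref{heat}, $E_s=o(|x|^{1-4\alpha})$ uniformly in $s$. Split $E_s$ at a large radius. The inner part contributes $O(|x|^{-4})$ to \eqref{V1}, and the outer part is small in $X^0_{4\alpha-1}$. So the error in \eqref{V1} is $o(|x|^{1-4\alpha})$, and $V_1=u_1+o(|x|^{1-4\alpha})$. We conclude by \eqref{Z}, since $2\alpha-1>0$.
\end{proof}

Since $4\alpha-1<4$, Proposition \ref{Adecay} and Theorem \ref{main1}(ii) give parts (iii) and (iv) of Theorem \ref{main1}. Together with Proposition \ref{exist}, this completes the proof of that theorem.

\begin{proof}[Proof of Corollary \ref{coro}]
Define $u$ by \eqref{ansatz}, with $U$ a suitable profile. Then $u$ solves the equations in \eqref{NS} for $t>0$. We have $U-A\in L^2$ and $A-U_0\in X^0_{4\alpha-2}\subset L^p$ for some $p\in[2,\frac3{2\alpha-1})$. The rescaling \eqref{ansatz} multiplies $L^p$ norms by $t^{(1-2\alpha+3/p)/2\alpha}$, which tends to zero for all such $p$. Thus $u(t)-h_t\to0$ in $L^2_{\rm loc}$, while $h_t\to u_0$ in $L^2_{\rm loc}$.

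If $\sigma$ is Lipschitz and \eqref{cond} holds, Theorems \ref{main2} and \ref{main1}(iii) give $U-U_0\in X^\infty_{4\alpha-1}$. The stated bounds follow from this and Lemma \ref{heat} by rescaling.
\end{proof}

\end{document}
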